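# List Cross-Composition: Tight Bounds for Lossy Preprocessing of Hitting Set and Dominating Set

Claude

*Autonomous unpublished manuscript*

**Abstract.** We introduce *list cross-composition*, a technique for proving lower bounds on preprocessing that may lose accuracy. It expresses the OR of many formulas by a constraint system that remains unsatisfiable when every variable may take a list of values.

We apply it to HITTING SET parameterized by the number $n$ of elements, and to DOMINATING SET parameterized by the size $n$ of a vertex cover. First, neither problem has a constant-factor approximate compression of polynomial size unless NP ⊆ coNP/poly. This answers a question of Lokshtanov, Panolan, Ramanujan and Saurabh (STOC 2017).

Second, we determine how many bits a polynomial-time algorithm must send to an all-powerful solver to obtain an $n^\gamma$-approximation. For every $0<\gamma<1/2$ the answer is $2^{n^{1-2\gamma\pm o(1)}}$. Here the lower bound assumes that, for every $\delta>0$, unsatisfiability of 3-CNF formulas of length $s$ has no nondeterministic circuits of size $2^{O(s^{1-\delta})}$.

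## 1 Introduction

A kernelization shrinks an instance in polynomial time to a size bounded in its parameter. The composition method of Bodlaender, Downey, Fellows and Hermelin [4], together with a theorem of Fortnow and Santhanam [14], shows that this size often cannot be polynomial unless NP ⊆ coNP/poly. Bodlaender, Jansen and Kratsch [5] gave the method its standard form, cross-composition, and showed that even a small vertex cover does not guarantee a polynomial kernel. Dell and van Melkebeek [7] extended such bounds to algorithms that interact with a solver. Fomin and Golovach [12] recently weakened the assumption for deterministic kernels to NP ≠ coNP.

These results raise the question of how much accuracy must be given up before compression becomes possible. Lokshtanov et al. [19] developed lossy kernelization to study it. A basic test case is HITTING SET on $n$ elements. It has no exact polynomial kernel unless NP ⊆ coNP/poly [9], while an $O(\sqrt n)$-approximation needs no solver at all [21].

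Between these extremes, Lokshtanov et al. excluded polynomial kernels of ratio $2^{\log^c n}$, for $c<1$, under an assumption on the running time of SAT. Kratsch and Kunz [17] obtained a similar bound for DOMINATING SET parameterized by vertex cover. The argument of [19] needs the reduced instance to be a HITTING SET instance again. Its authors asked whether constant-factor approximate *compressions*, whose output may belong to any problem, can be ruled out under NP ⊄ coNP/poly or another reasonable assumption. Later, Fomin et al. [13] showed that a few adaptive calls to a solver can beat the known lossy kernels for $d$-HITTING SET.

**Our results.** We answer the question of [19] and then determine the full trade-off between accuracy and communication. The lower bounds hold for *protocols*, in which a polynomial-time algorithm may consult an unbounded solver any number of times. The *cost* is the total number of bits it sends. Table 1 lists the results.

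| Ratio | Cost | Assumption | |
|---|---|---|---|
| any constant | not polynomial | NP ⊄ coNP/poly | Section 4.1 |
| $n^{o(1)}$ | not $2^{n^{o(1)}}$ | (H1) | Section 4.2 |
| $n^\gamma$, $0<\gamma<1/2$ | not $2^{n^{1-2\gamma-\varepsilon}}$ | (H2) | Section 4.2 |
| $n^\gamma$, $0<\gamma<1/2$ | $2^{O(n^{1-2\gamma}\log n)}$ suffices | none | Section 4.3 |

**Table 1** Bounds for HITTING SET on $n$ elements. Section 4.4 transfers them to DOMINATING SET with a vertex cover of size $n$.

The two assumptions concern UNSAT, the set of unsatisfiable 3-CNF formulas, with input length $s$.

- **(H1)** For *some* $\delta>0$, UNSAT has no nondeterministic circuits of size $2^{O(s^{\delta})}$.
- **(H2)** For *every* $\delta>0$, UNSAT has no nondeterministic circuits of size $2^{O(s^{1-\delta})}$.

Both are stronger than NP ⊄ coNP/poly. Neither requires exponential hardness, so the recently announced $2^{o(n)}$ bound for 3-SAT (see [18]) does not refute them.

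The difficulty is that an approximate solution can afford to select many of the composed instances, and many witnesses for each. It can then answer different constraints with different selections. We therefore need a composition that is sound against lists. For a tight bound its length must also be almost linear, which leaves no room for the answer tables of a repeated two-prover game. We store a multiplicity code of the witness instead. Each answer is read off a curve, and short lists at the points of the curve leave only few possible answers.

Most ingredients are classical. Passing from games to covering problems through lists goes back to Lund and Yannakakis [20], and list soundness was studied by Barto and Kozik [2]. Queries that do not depend on the formula appear in the universal factor graphs of Feige and Jozeph [11]. We credit the other tools where they are used. An approximation algorithm is a protocol of cost zero, so our bounds contain inapproximability statements. The contribution claimed here is the bound on communication.

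**Organization.** Section 2 defines protocols and recalls the facts on probabilistically checkable proofs that we need. Section 3 presents list cross-composition and shows why it yields lower bounds. Section 4 contains the applications.

## 2 Preliminaries

We write $[n]=\{1,\dots,n\}$, and logarithms are binary. Formulas are binary strings, and malformed strings count as unsatisfiable. An instance of HITTING SET is a family $\mathcal F$ of nonempty subsets of a universe $U$, with parameter $n=|U|$. We write $\mathrm{OPT}$ for the least size of a set meeting every member of $\mathcal F$.

▶ **Definition 1.** A *protocol of ratio $\alpha(n)$ and cost $C(n)$* consists of a randomized polynomial-time algorithm and a solver. The algorithm sees the instance and sends self-delimiting messages of total length at most $C(n)$. Each reply of the solver is a fixed, arbitrary function of the messages so far. The algorithm aborts with probability at most $1/2$. Whenever it does not abort, it outputs a feasible solution of size at most $\alpha(n)\cdot\mathrm{OPT}$.

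An approximate kernel or compression of size $f(n)$ in the sense of [19] gives a protocol of cost $O(f(n))$ and the same ratio. The algorithm sends the reduced instance, receives an optimal solution, and lifts it.

We use short PCPs of proximity.

▶ **Theorem 2** ([3, 8]). *For every $\delta>0$ there are a constant $c$ and a polynomial-time algorithm that turns a Boolean circuit $\Psi$ of size $S$ into a non-adaptive verifier as follows. The verifier uses $O(\log S)$ random bits and reads $c$ bits from an input $x$ and a proof of length $S^{1+o(1)}$. If $\Psi(x)=1$, some proof is always accepted. If $x$ has relative distance at least $\delta$ from every input accepted by $\Psi$, every proof is accepted with probability at most $1/2$.*

▶ **Lemma 3.** *There is a constant $c$ such that for every $s$ one can compute, in time polynomial in $s$, a number $p$ with $s\le p\le s^{1+o(1)}$ and tuples $Q_1,\dots,Q_R\in[p]^c$ with $R\ge s$. Moreover, there is a polynomial-time predicate $V$ such that for every formula $\varphi$ of length $s$:*

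1. *if $\varphi$ is satisfiable, some $\pi\in\{0,1\}^p$ has $V(\varphi,\rho,\pi|_{Q_\rho})=1$ for all $\rho\in[R]$;*
2. *otherwise, every $\pi$ has $V(\varphi,\rho,\pi|_{Q_\rho})=1$ for at most half of all $\rho$.*

**Proof.** Let $\mathrm{Enc}$ be an explicit binary code of constant rate and constant relative distance with linear-size encoding circuits [24]. Let $\Psi(x,\psi,a)$ check that $x=\mathrm{Enc}(\psi)$ and that $a\in\{0,1\}^s$ satisfies the formula $\psi$ of length $s$. With sorting networks, $\Psi$ has size $s\log^{O(1)}s$.

If $\varphi$ is unsatisfiable, every triple $(\mathrm{Enc}(\varphi),\psi,a)$ has constant relative distance from all accepted triples. Apply Theorem 2 with this constant. Let $\pi$ consist of $\psi$, $a$ and the proof. The predicate $V$ answers queries to $x$ by computing $\mathrm{Enc}(\varphi)$, and in $Q_\rho$ these queries are replaced by dummy positions. Padding gives $p,R\ge s$. ◀

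The tuples $Q_\rho$ do not depend on $\varphi$. They define a two-prover game $G_\varphi$. The referee picks $(\rho,j)\in[R]\times[c]$ uniformly. The first prover receives $\rho$ and returns $a\in\{0,1\}^c$. The second receives the position $Q_\rho(j)$ and returns a bit $b$. They win if $V(\varphi,\rho,a)=1$ and $a_j=b$. A strategy of the second prover is a string $\pi$, so for unsatisfiable $\varphi$ the provers win with probability at most $1-1/(2c)$.

In the repeated game $G_\varphi^T$, a uniform *seed* $\sigma\in\Omega=([R]\times[c])^T$ determines $T$ rounds. Each prover receives its $T$ questions together, and all rounds must be won. Raz's parallel repetition theorem gives the following bound.

▶ **Theorem 4** ([23]). *There is $\eta>0$, depending only on $c$, such that for every unsatisfiable $\varphi$ and every $T$, the provers win $G^T_\varphi$ with probability at most $2^{-\eta T}$.*

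## 3 List Cross-Composition

### 3.1 The Definition

▶ **Definition 5** (Block system). A *block system* consists of blocks and tests. A block $b$ is a variable ranging over $\{0,1\}^{\beta_b}$, where $\beta_b\ge1$ is its length. A test reads a set of blocks and accepts some of their joint assignments. The *length* $N$ of the system is the total length of all blocks. It has *width* at most $w$ if no block is longer than $w$ and every test reads at most $w$ bits.

▶ **Definition 6** (List assignment). A *$\Lambda$-list assignment* declares each block *light* or *heavy*, so that the heavy blocks have total length less than $N/16$. It gives each light block a list of at most $\Lambda$ values. It *passes* if every test that reads a light block accepts some assignment whose values on light blocks come from their lists.

Different tests may use different entries of the same list, and heavy blocks are unrestricted.

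▶ **Definition 7** (List cross-composition). A *list cross-composition* for parameters $(s,t,\Lambda)$ maps formulas $\varphi_1,\dots,\varphi_t$ of length $s$ to a block system, with all tests written out as tables. The blocks may depend only on the parameters, and we require:

1. if some $\varphi_i$ is satisfiable, then some assignment is accepted by all tests;
2. if no $\varphi_i$ is satisfiable, then no $\Lambda$-list assignment passes.

### 3.2 How List Cross-Compositions Imply Lower Bounds

We first encode values by sets so that a set of moderate size contains few encodings. This is a list version of a superimposed code [10].

▶ **Lemma 8.** *For all $\Lambda,\beta\ge1$ there are nonempty sets $E(v)\subseteq[\Lambda\beta]$ of size at most $2\beta$, one for each $v\in\{0,1\}^\beta$, such that every $X\subseteq[\Lambda\beta]$ with $|X|\le\Lambda\beta/2$ contains $E(v)$ for at most $\Lambda$ values $v$.*

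**Proof.** Form each $E(v)$ from $2\beta$ independent uniform elements. A fixed $X$ of the given size contains $E(v)$ with probability at most $2^{-2\beta}$. The probability that some such $X$ contains $\Lambda+1$ encodings is therefore at most
$$2^{\Lambda\beta}\cdot2^{\beta(\Lambda+1)}\cdot2^{-2\beta(\Lambda+1)}=2^{-\beta}<1.\qquad◀$$

▶ **Lemma 9.** *From a block system of length $N$ and width at most $w$ one can construct a* HITTING SET *instance with $n=\Lambda N$ such that:*

1. *if some assignment is accepted by all tests, then $\mathrm{OPT}\le2N$;*
2. *if no $\Lambda$-list assignment passes, then $\mathrm{OPT}>\Lambda N/32$.*

*Given the tables of Lemma 8, the time is polynomial in the size of the system and in $2^{\Lambda w}$.*

**Proof.** Give each block $b$ its own set $U_b$ of $\Lambda\beta_b$ elements, with an encoding $E_b$ from Lemma 8. Consider a test reading a set $W$ of blocks. Put $U_W=\bigcup_{b\in W}U_b$, and for an assignment $a$ to $W$ put $E(a)=\bigcup_{b\in W}E_b(a_b)$. Add to $\mathcal F$ every nonempty subset of $U_W$ that meets $E(a)$ for all accepted $a$. As $|U_W|\le\Lambda w$, we can enumerate these sets in the stated time.

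If all tests accept $a$, then $\bigcup_bE_b(a_b)$ is a hitting set of size at most $2N$.

Conversely, let $Z$ be a hitting set with $|Z|\le\Lambda N/32$. Call $b$ heavy if $|Z\cap U_b|>\Lambda\beta_b/2$. The heavy blocks then have total length less than $N/16$. Give each light block the list $\{v:E_b(v)\subseteq Z\}$, which has at most $\Lambda$ entries.

Suppose a test on $W$ reads a light block. Then $U_W\setminus Z$ is nonempty. It is not in $\mathcal F$, because $Z$ misses it. Hence it is disjoint from $E(a)$ for some accepted $a$, which means $E(a)\subseteq Z$. So the list assignment passes. ◀

The next proof follows the covering argument of Fortnow and Santhanam [14], in its version for protocols [7].

▶ **Theorem 10.** *Suppose* HITTING SET *has a protocol of ratio $\alpha$ and cost $C$. Suppose a list cross-composition for $(s,t,\Lambda)$ runs in time $\tau\ge ts$, has length $N$ and width at most $w$, and satisfies*
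$$\alpha(\Lambda N)\le\Lambda/64\qquad\text{and}\qquad C(\Lambda N)+1\le t.$$
*Then* UNSAT *on inputs of length $s$ has nondeterministic circuits of size $(\tau\,2^{\Lambda w})^{O(1)}$.*

**Proof.** Given a $t$-tuple of formulas, apply the composition and Lemma 9, and run the protocol. Call a run *negative* if it outputs more than $\Lambda N/32$ elements. If the tuple contains a satisfiable formula, every output has size at most $(\Lambda/64)\cdot2N$, so no run is negative. Otherwise every non-aborting run is negative, and such a run exists.

A transcript is determined by the messages of the algorithm. Hence there are fewer than $2^{C(\Lambda N)+1}\le2^t$ transcripts. Say that a transcript *covers* $\varphi$ if it is the transcript of a negative run on some tuple containing $\varphi$. Only unsatisfiable formulas can be covered.

Let $S$ be a nonempty set of unsatisfiable formulas of length $s$. Some transcript arises from negative runs on more than $|S|^t/2^t$ tuples in $S^t$. If it covers the subset $S'$ of $S$, then all these tuples lie in $(S')^t$, so $|S'|>|S|/2$. Repeating this on the uncovered formulas gives at most $s+1$ transcripts that cover all unsatisfiable formulas of length $s$.

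Hardwire these transcripts and the tables of Lemma 8. On input $\varphi$, the circuit guesses a tuple containing $\varphi$, one hardwired transcript, and the coins of the algorithm. It builds the instance and simulates the algorithm with the replies in the transcript. It accepts if all messages match and the run is negative. When the messages match, the replies are exactly those of the solver. Thus the circuit accepts precisely the unsatisfiable formulas. Its size is as claimed because the algorithm runs in polynomial time. ◀

## 4 Results Based on List Cross-Composition

Both of our compositions have *main blocks*, which describe a witness, and *index blocks*, which name a formula. Assume $2\le t\le2^s$, and let the main blocks have total length $N_1\ge s$. We add $\lceil N_1/\lceil\log t\rceil\rceil$ index blocks of length $\lceil\log t\rceil$. Their total length lies between $N_1$ and $2N_1$, which gives the following.

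▶ **Observation 11.** *We have $N\le3N_1$. In every list assignment the heavy blocks have total length less than $3N_1/16$. In particular, some index block is light.*

Both soundness proofs end with the same step.

▶ **Lemma 12.** *Let $I$ be a set of at most $\Lambda$ indices of unsatisfiable formulas. Give each question of each prover in the $T$-fold game a list of at most $M$ answers. Suppose that for at least half of the seeds, some listed answers to the two questions win $G^T_{\varphi_i}$ for some $i\in I$. Then $2\Lambda M^2\ge2^{\eta T}$.*

**Proof.** One index $i$ works for at least a $1/(2\Lambda)$ fraction of the seeds. Let each prover answer uniformly from its list, and arbitrarily if the list is empty. They win $G^T_{\varphi_i}$ with probability at least $1/(2\Lambda M^2)$. Now apply Theorem 4. ◀

### 4.1 Hitting Set with a Constant Ratio

▶ **Theorem 13.** *Unless* NP ⊆ coNP/poly, HITTING SET *has no protocol of constant ratio and cost polynomial in $n$. In particular, it has no constant-factor approximate compression of polynomial size.*

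**Proof.** Suppose there is such a protocol with ratio $\alpha$. Put $\Lambda=64\lceil\alpha\rceil$ and choose a constant $T$ with $2^{\eta T}>2\Lambda^3$.

For each seed $\sigma\in\Omega$ create two main blocks of length $cT$. Label one with the first prover's question under $\sigma$, and the other with the second prover's question. Each block holds an answer to its label, padded if necessary. Thus $N_1=2cT|\Omega|$.

Create one test for each choice of a seed $\sigma$, an index block, and two main blocks labeled with the respective questions of $\sigma$. The test accepts if the index block holds some $i\in[t]$ and the two answers win $G^T_{\varphi_i}$ on seed $\sigma$.

If $\varphi_i$ is satisfiable, write $i$ in all index blocks and answer according to the string $\pi$ of Lemma 3. Then all tests accept.

Now suppose all formulas are unsatisfiable and a $\Lambda$-list assignment passes. Let $I$ be the set of valid indices in the list of a light index block. For each question that labels a light block, fix one such block and use its list. By Observation 11, fewer than $3|\Omega|/8$ main blocks are heavy. So for more than half of the seeds both questions have a fixed light block, and the corresponding test supplies winning answers. Lemma 12 with $M=\Lambda$ contradicts the choice of $T$. Hence we have a list cross-composition.

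Its length is bounded by a polynomial in $s$ that does not depend on $t$. We can therefore take $t$ polynomial in $s$ with $t\ge C(\Lambda N)+1$. The width is then $O(\log s)$ and the running time is polynomial. Theorem 10 gives UNSAT ∈ NP/poly, and so NP ⊆ coNP/poly. ◀

### 4.2 Hitting Set with a Polynomial Ratio

For large $\Lambda$ we cannot afford a block for every seed. We use a multiplicity code [16] instead. The next lemma is the list-recovery property that we need. Its proof combines interpolation in the style of Parvaresh and Vardy [22] with Kopparty's treatment of algebraic differential equations [15].

For $f\in\mathbb F_q[Z]$, the *jet* of $f$ at $z$ is the vector $(f(z),f'(z),\dots,f^{(r-1)}(z))$.

▶ **Lemma 14.** *Let $r,D,\Lambda\ge1$ satisfy $2^r\ge4\Lambda$, and let $q>4rD$ be prime. Let $S\subseteq\mathbb F_q$ have size at least $q/2$. For each $z\in S$ let $A_z\subseteq\mathbb F_q^r$ have size at most $\Lambda$. Then at most $rq^{r+1}$ polynomials of degree at most $D$ have their jet in $A_z$ at every $z\in S$.*

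**Proof.** Consider polynomials $H(Z,Y_0,\dots,Y_{r-1})$ that are multilinear in the $Y_j$ and have degree at most $q/4$ in $Z$. They form a space of dimension greater than $(q/4)2^r\ge q\Lambda$. Hence some nonzero $H_0$ of this form vanishes at $(z,y)$ for all $z\in S$ and $y\in A_z$.

Write $H[f]=H(Z,f,f',\dots,f^{(r-1)})$. If $\deg f\le D$, this polynomial has degree at most $q/4+rD<q/2$. So every $f$ counted in the lemma satisfies $H_0[f]=0$.

Define $H_1,H_2,\dots$ as follows. If $H_a$ involves some $Y$-variable, let $Y_j$ be the one with the largest index and write $H_a=B_a+Y_jH_{a+1}$. Here $H_{a+1}\ne0$, and both $B_a$ and $H_{a+1}$ involve only $Z,Y_0,\dots,Y_{j-1}$. After at most $r$ steps we reach a nonzero polynomial in $Z$ alone.

Consequently, for each counted $f$ there is $a<r$ with $H_a[f]=0$ and $H_{a+1}[f]\ne0$. The latter polynomial has degree less than $q$, so it is nonzero at some $z_0\in\mathbb F_q$.

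We claim that $a$, $z_0$ and the jet of $f$ at $z_0$ determine $f$. Differentiating the identity $B_a[f]+f^{(j)}H_{a+1}[f]=0$ exactly $i\ge1$ times gives
$$f^{(j+i)}\,H_{a+1}[f]=P_{a,i}\bigl(Z,f,\dots,f^{(j+i-1)}\bigr),$$
where the polynomial $P_{a,i}$ does not depend on $f$. Evaluating at $z_0$ determines all further derivatives of $f$ at $z_0$, one after another. Since $q$ is a prime larger than $D$, Taylor's formula determines $f$. There are at most $r\cdot q\cdot q^r$ choices for $a$, $z_0$ and the jet. ◀

▶ **Theorem 15.** *Fix an integer $m\ge1$. For all large $s$, all $1\le\Lambda\le s$ and all $2\le t\le2^s$, there is a list cross-composition for $(s,t,\Lambda)$ with length $s^{1+o(1)}$, width at most $w=\log t+s^{1/m+o(1)}$, and running time $2^{O(w)}$.*

**Proof.** Take $c$, $p$ and the tuples $Q_\rho$ from Lemma 3. Put
$$T=\lceil\log^3s\rceil,\quad g=cT,\quad h=\lceil p^{1/m}\rceil,\quad D=gmh,\quad r=\lceil\log(4\Lambda)\rceil.$$
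Choose a prime $q$ with $4rD<q\le8rD$. Then $q=s^{1/m+o(1)}$. Identify the positions $[p]$ with distinct points of $\{0,\dots,h-1\}^m\subseteq\mathbb F_q^m$.

*Blocks.* There is one main block for each $x\in\mathbb F_q^m$. It holds an $m$-variate polynomial $J_x$ of total degree less than $r$, written with $\beta=r^m\lceil\log q\rceil$ bits. Tests reject strings that are not valid encodings. As $\beta=\log^{O(1)}s$, we have $s\le N_1=q^m\beta=s^{1+o(1)}$.

A *curve* is a map $\Gamma:\mathbb F_q\to\mathbb F_q^m$ whose coordinates are polynomials of degree at most $g$. A question to either prover asks for the bits at a sequence of $e\le g$ positions $x_1,\dots,x_e$. A curve *fits* the question if $\Gamma(j)=x_j$ for all $j\in[e]$.

A polynomial $f$ of degree at most $D$ *explains* the blocks on $\Gamma$ if for every $z\in\mathbb F_q$,
$$f(z+Z)\equiv J_{\Gamma(z)}\bigl(\Gamma(z+Z)-\Gamma(z)\bigr)\pmod{Z^r}.\tag{1}$$
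For a fixed curve, equation (1) determines the jet of $f$ at $z$ from the single block $\Gamma(z)$. In particular $f$ is unique if it exists, and it can be found by interpolation.

*Tests.* Create one test for each choice of a seed $\sigma$, an index block, and two curves $\Gamma_1,\Gamma_2$ that fit the respective questions of $\sigma$. It reads the index block and all main blocks on the two curves. It accepts if:

1. the index block holds some $i\in[t]$;
2. there are polynomials $f_1,f_2$ that explain the blocks on $\Gamma_1$ and $\Gamma_2$;
3. the tuples $(f_1(1),\dots,f_1(cT))$ and $(f_2(1),\dots,f_2(T))$ consist of bits and win $G^T_{\varphi_i}$ on seed $\sigma$.

The width is at most $\lceil\log t\rceil+2q\beta$. There are $2^{O(\log^4s)}$ seeds and as many curves, hence $2^{O(\log^4s)}$ tests. Acceptance is decidable in polynomial time, so all tables can be written in the stated time.

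*Completeness.* Let $\varphi_i$ be satisfiable, and take $\pi$ from Lemma 3. Choose a polynomial $P$ of degree less than $h$ in each of its $m$ variables that agrees with $\pi$ on the positions. Let $J_x(Y)$ be the part of $P(x+Y)$ of total degree less than $r$, and write $i$ in all index blocks.

For any curve $\Gamma$, the polynomial $f=P\circ\Gamma$ has degree at most $D$. It satisfies (1), because every coordinate of $\Gamma(z+Z)-\Gamma(z)$ is divisible by $Z$. On a fitting curve it returns the requested bits of $\pi$. So all tests accept.

*Soundness.* Suppose all formulas are unsatisfiable and a $\Lambda$-list assignment passes. By Observation 11, more than three quarters of the points of $\mathbb F_q^m$ are light. Fix a light index block, and let $I$ be the set of valid indices in its list.

Consider a question with positions $x_1,\dots,x_e$. Choose a fitting curve of degree at most $e$ by picking $\Gamma(0)$ uniformly. For each $z\notin[e]$ the point $\Gamma(z)$ is uniform. The expected number of $z$ with $\Gamma(z)$ light is therefore at least $3(q-g)/4\ge q/2$. For each question, fix one fitting curve with at least $q/2$ such values $z$.

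At each of these values, the list of the block $\Gamma(z)$ yields at most $\Lambda$ jets through (1). By Lemma 14, at most
$$M=rq^{r+1}=2^{O(\log^2s)}$$
polynomials of degree at most $D$ are compatible with these jets. Their values at $1,\dots,e$ give a list of at most $M$ answers. This list depends only on the question.

For any seed, consider the test formed by the fixed index block and the fixed curves of its two questions. Since the list assignment passes, this test supplies an index $i\in I$ and listed answers that win $G^T_{\varphi_i}$. Lemma 12 gives
$$2^{\eta\log^3s}\le2\Lambda M^2=2^{O(\log^2s)},$$
which is false for large $s$. ◀

▶ **Theorem 16.** *Let $0<\gamma<1/2$ and $\varepsilon>0$. Under (H2),* HITTING SET *has no protocol of ratio $n^\gamma$ and cost $O(2^{n^{1-2\gamma-\varepsilon}})$. Under (H1), it has no protocol of ratio $n^{o(1)}$ and cost $2^{n^{o(1)}}$.*

**Proof.** For constants $0<\lambda,\kappa<1$, apply Theorem 15 with $m>1/\kappa$, $\Lambda=\lceil s^\lambda\rceil$ and $t=2^{\lceil s^\kappa\rceil}$. Then $n=\Lambda N=s^{1+\lambda+o(1)}$ and $w=O(s^\kappa)$. If the two inequalities of Theorem 10 hold, UNSAT has nondeterministic circuits of size $2^{O(s^{\lambda+\kappa})}$.

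For the first claim put $\mu=1-2\gamma-\varepsilon$. By decreasing $\varepsilon$ we may assume $\mu>0$. At $\lambda_0=\gamma/(1-\gamma)$ we have
$$\lambda_0+(1+\lambda_0)\mu=1-\frac{\varepsilon}{1-\gamma}<1.$$
So we can choose $\lambda$ slightly larger than $\lambda_0$, and $\kappa$ with $(1+\lambda)\mu<\kappa<1-\lambda$. From $\lambda>\lambda_0$ we get $\gamma(1+\lambda)<\lambda$, so $n^\gamma\le\Lambda/64$ for large $s$. From $(1+\lambda)\mu<\kappa$ we get $C(n)+1\le t$. As $\lambda+\kappa<1$, the resulting circuits contradict (H2).

For the second claim, both inequalities hold for all positive $\lambda,\kappa$ once $s$ is large. Taking these constants arbitrarily small contradicts (H1). ◀

### 4.3 A Matching Protocol

The upper bound combines exhaustive search with Clarkson's sampling method [6]. The same kind of sampling is used for streaming set cover [1] and for lossy protocols [13].

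▶ **Theorem 17.** *For every integer $1\le\alpha\le n$,* HITTING SET *has a protocol of ratio $\alpha$ and cost $O\bigl(n^3(n+1)^{n/\alpha^2}\bigr)$.*

**Proof.** Put $B=(n+1)^{\lfloor n/\alpha\rfloor}$. If $|\mathcal F|\ge B$, try all subsets of size at most $n/\alpha$, which takes polynomial time. Either this finds an optimal solution, or $\mathrm{OPT}>n/\alpha$ and we may output $U$.

Otherwise put $M=\lceil(|\mathcal F|+1)^{1/\alpha}\rceil\le2(n+1)^{n/\alpha^2}$, and run up to $\alpha$ rounds. In each round, sample $2nM$ sets independently and uniformly from those not yet hit. Obtain a minimum hitting set of the sample from the solver, and add it to the solution. Abort if some set is still unhit after the last round. Each reply has size at most $\mathrm{OPT}$, so the ratio is $\alpha$. Each set takes $O(n)$ bits to send, which gives the cost.

A fixed subset of $U$ that misses more than a $1/M$ fraction of the remaining sets hits the whole sample with probability at most $e^{-2n}$. Hence, except with probability $n2^ne^{-2n}<1/2$, every round shrinks the remaining family by a factor of at least $M$. Since $M^\alpha>|\mathcal F|$, no set then remains. ◀

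For $\alpha=\lfloor n^\gamma\rfloor$ with $0<\gamma<1/2$, the cost is $2^{O(n^{1-2\gamma}\log n)}$. So the exponent $1-2\gamma$ in Theorem 16 is optimal.

### 4.4 Dominating Set Parameterized by Vertex Cover

As in [5], the instance includes a vertex cover $Z$, and the parameter is $n=|Z|$.

▶ **Corollary 18.** *All bounds in Table 1 hold for* DOMINATING SET *parameterized by the size of a vertex cover.*

**Proof.** For the lower bounds, take an instance $(U,\mathcal F)$ with $\mathcal F\neq\emptyset$. Make $U$ a clique, and for each $F\in\mathcal F$ add a vertex with neighborhood $F$. Then $U$ is a vertex cover and every hitting set is a dominating set. Conversely, replacing each vertex outside $U$ by a neighbor turns a dominating set into a hitting set that is no larger. So a protocol for DOMINATING SET gives one for HITTING SET with the same ratio and cost.

For the upper bound, first put all isolated vertices into the solution and delete them. Let $d$ be the domination number of the remaining graph. The neighborhoods of the vertices outside $Z$ form a HITTING SET instance on $Z$. By the same replacement, its optimum is at most $d$.

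Apply Theorem 17 to this instance with $\alpha=\lfloor n^\gamma/2\rfloor$. Then dominate $Z$ with the greedy set cover algorithm, which uses at most $(1+\ln n)d$ vertices. The total ratio is at most $n^\gamma$ for large $n$. Instances with bounded $n$ have $d\le n$ and are solved by exhaustive search. ◀

## 5 Conclusions

List cross-composition extends the composition method to preprocessing that loses a large factor in accuracy. Its two size measures have separate roles. The length controls the parameter of the composed instance, and the width controls the time needed to write it down. For HITTING SET and DOMINATING SET, this leads to matching upper and lower bounds on the exponent at every ratio $n^\gamma$ with $0<\gamma<1/2$.

The results have three limits. First, the tight lower bound rests on (H2), and from NP ⊄ coNP/poly alone we obtain only the bound for constant ratios. Second, the matching upper bound is interactive. For a single message our lower bound is $2^{n^{1-2\gamma-o(1)}}$, while the first step of Theorem 17 gives only $2^{O(n^{1-\gamma}\log n)}$. Third, we bound the total communication. The theorems therefore do not exclude Turing kernels, which may make a number of short queries that grows with the input size. Excluding those under a standard assumption remains open.
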